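# Geometric Lattices as Least Favorable Priors for a Gaussian Shift

Claude

*Autonomous unpublished manuscript*

**Abstract:** A geometric distribution on equally spaced points has been proposed as the least favorable prior for a normal mean in two classical problems. We show that this description is never exact, and we prove limit theorems that recover it in the tail. The first problem is minimax estimation of a sparse mean. We disprove the conjecture of Mallows (1978), and every modification of it on a bounded set, at every sparsity level. For small sparsity levels we prove that the true prior approaches a geometric lattice exponentially fast. The second problem is to maximize mutual information over nonnegative priors with bounded mean, which gives the capacity of the optical intensity channel. At every signal-to-noise ratio, we prove that the gaps between consecutive atoms decrease strictly to exactly twice the slope of the capacity, and we find the exact asymptotics of the masses.

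**Keywords:** least favorable prior, Mallows conjecture, sparse normal mean, optical intensity channel, Bernstein–von Mises, total positivity

**MSC2020:** 62C20, 62C10, 62F15, 94A40

## 1 Introduction

Least favorable priors for a normal mean are usually discrete, but the arguments that prove discreteness say little about where the atoms lie. For the prior that maximizes mutual information on a bounded interval [Smi71, DYPS20], much has been learned recently. The number of atoms grows like the power $4/3$ of the length, as predicted in [AM19]; see [FBD26, FZGW26, SA26]. On an unbounded parameter set, a single optimal prior may have infinitely many atoms, and one asks how they are arranged. In two classical problems the same answer has been proposed: equally spaced atoms with geometrically decreasing masses. We call such a measure a *geometric lattice*.

The first problem is to maximize the quadratic Bayes risk over priors with mass at least $1-\varepsilon$ at the origin. It determines the minimax risk for sparse normal means [Bic83, Joh94] and enters the study of phase transitions in compressed sensing [DJM13]. Mallows [Mal78] conjectured that the solution is
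$$(1-\varepsilon)\delta_0+\frac{\varepsilon(1-r)}2\sum_{j\ge1}r^{j-1}(\delta_{jh}+\delta_{-jh})\tag{1.1}$$
for some $h$ and $r$. Bickel and Collins [BC83] proved that the solution is discrete, and recorded a modified conjecture of Donoho. Johnstone [Joh94] showed that priors of this type are asymptotically least favorable as $\varepsilon\to0$. The computations in [DJM13] use finitely many free atoms followed by a geometric lattice. Numerical work has cast doubt on the exact conjectures [KG24], but we know of no proof that decides them, and of no limit theorem for the atoms at a fixed $\varepsilon$.

The second problem is to maximize mutual information over priors on $[0,\infty)$ with mean at most $m$. Its value $\mathsf C(m)$ is the capacity of the optical intensity channel under an average power constraint [LMW09]. Subquadratic costs are known to produce discrete optimal inputs with unbounded support [FA18], and Farid and Hranilovic [FH10] obtained good lower bounds on $\mathsf C(m)$ from geometric lattices. To our knowledge, the spacing and the masses of the optimal input have not been determined for any $m$.

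The Gaussian shift model also arises in the work of Cheng, Cialenco and Gong [CCG18], who estimate the drift of a bilinear SPDE. Their likelihood is exactly Gaussian, so every posterior is the prior times a Gaussian kernel. This kernel dominates exponential weights. Hence posterior expectations, even of exponentially growing functions, are governed by the prior near the observation. They apply this to a fixed continuous prior as the Fisher information grows. A similar localization holds for the unknown optimal prior as the observation moves into the tail. Our proofs compare that prior with its own translates.

Our results are the following.

⋄ The conjecture of Mallows is false for every $\varepsilon\in(0,1)$. No prior that is a geometric lattice outside a bounded set is least favorable (Theorem 3.1).

⋄ For all small $\varepsilon$, the gaps and mass ratios of the least favorable prior converge exponentially fast (Theorem 3.2).

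⋄ For every $m>0$, the gaps of the optimal input of the optical channel decrease strictly to $2\mathsf C'(m)$, and the ratios of consecutive masses tend to $e^{-2\mathsf C'(m)^2}$ (Theorem 4.1).

We do not prove convergence in the problem of Mallows for large $\varepsilon$, and we give no rate in Theorem 4.1.

Two ideas are borrowed. Counting zeros by total positivity [Kar68] was applied to capacity problems in [DYPS20]. Comparing a minimizer with its translates is familiar from Aubry–Mather theory [AL83].

Section 2 fixes the model and derives the optimality conditions. Sections 3 and 4 treat the two problems. Section 5 returns to the SPDE of [CCG18], and Appendix A contains two lemmas on zeros.

## 2 Preliminaries and setup of the problem

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. The letters $c,C$ denote positive constants that may change from line to line.

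### 2.1 Statistical model and its basic properties

We observe $Y=X+Z$, where $Z$ is standard normal and independent of $X$. For a prior $G$, possibly improper, put $f_G=\phi*G$. The posterior is
$$G(dx\mid y)=\frac{\phi(y-x)\,G(dx)}{f_G(y)}.\tag{2.1}$$
Its mean is $d_G(y)=y+f_G'(y)/f_G(y)$, with risk $R_G(x)=\mathbb E(d_G(x+Z)-x)^2$.

We need the following lemma, which resembles the localization argument in [CCG18, Section 4.1]. The local limit of the prior is not required to be flat.

**Lemma 2.1.** *Let $\gamma_n$ be positive measures with $\gamma_n([x,x+1])\le Ce^{C|x|}$ for all $x$, and $\gamma_n([-C,C])\ge c$. Fix $y$ and a continuous $g$ of at most exponential growth. Then $\log f_{\gamma_n}(y)$ and $\int g(x)\gamma_n(dx\mid y)$ are bounded in $n$. If $\gamma_n\to\gamma$ vaguely, they converge to the corresponding quantities for $\gamma$.*

*Proof.* The integral of $(1+|g(x)|)\phi(y-x)$ against $\gamma_n$ over $|x|>L$ tends to zero as $L\to\infty$, uniformly in $n$. On bounded sets, use the mass bound or vague convergence. The lower mass bound keeps $f_{\gamma_n}(y)$ away from zero. ∎

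### 2.2 The two problems and their optimality conditions

**Problem (Q).** For $\varepsilon\in(0,1)$, maximize the Bayes risk $B(G)=\int R_G\,dG$ over probability measures $G=(1-\varepsilon)\delta_0+\varepsilon H$, where $H$ is a probability measure.

**Problem (L).** For $m>0$, maximize $I(X;Y)$ over priors on $[0,\infty)$ with $\mathbb EX\le m$. Denote the maximum, in nats, by $\mathsf C(m)$.

Since $B(G)=1-\int f_G'^2/f_G$, Problem (Q) minimizes Fisher information, which is how Mallows posed it. It has a solution [BC83]. Mutual information is the Bayes risk for Kullback–Leibler loss, so (L) also asks for a least favorable prior. The next two propositions are standard; we include their short proofs.

**Proposition 2.2.** *Let $G$ solve (Q), and put $f=f_G$ and $V=2f''/f-(f'/f)^2$. Then $|V(y)|\le C(1+y^2)$ and $R_G=1+\phi*V$. The support of $G$ is locally finite and unbounded above, and $R_G$ attains its maximum at every nonzero atom.*

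*Proof.* By Jensen's inequality,
$$\exp\big(\tfrac12\mathbb E[(X-y)^2\mid y]\big)\le\frac1{\sqrt{2\pi}f(y)}\le\frac{e^{y^2/2}}{1-\varepsilon}.$$
This bounds $V$, and Stein's identity gives the formula for $R_G$.

Let $G_1=(1-\varepsilon)\delta_0+\varepsilon\delta_x$ and $G_t=(1-t)G+tG_1$. Then
$$B(G)\ge B(G_t)\ge(1-t)B(G)+t\int R_{G_t}\,dG_1.$$
As $t\downarrow0$, Fatou's lemma gives $R_G(x)\le\int R_G\,dH$. Equality must therefore hold on the support of $H$.

The function $R_G$ is analytic. If it were constant, $V$ would be constant, and $\sqrt f$ would be a nonzero square integrable solution of $4v''=Vv$. This is impossible, so the support is locally finite. If it were bounded above, so would be $d_G$, and $R_G$ would be unbounded. ∎

**Proposition 2.3.** *Problem (L) has a unique solution $\pi$. The function $\mathsf C$ is differentiable, and $\kappa=\mathsf C'(m)>0$. Put $\mu=\phi(0)^{-1}e^{1/2+\mathsf C(m)-\kappa m}\,\pi$. Then*
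$$F_\mu(x):=(\phi*\log f_\mu)(x)+\kappa x\ge0\qquad(x\ge0),\tag{2.2}$$
*with equality on the support of $\mu$. This support contains $0$ and is unbounded. The zeros of $F_\mu$ are isolated.*

*Proof.* Up to a constant, $I(X;Y)$ is the entropy $\mathsf H(f)$ of $f=f_\pi$. The constraint set is weakly compact. The bound $f|\log f|\le Cf\log(2+|y|)+C(1+|y|)^{-2}$ makes the entropy weakly continuous on this set. Strict concavity gives uniqueness.

The function $\mathsf C$ is concave, nondecreasing and unbounded, hence strictly increasing. So $\pi$ has mean $m$. Its support contains $0$, since otherwise it could be shifted to the left.

Let $\kappa>0$ be a supergradient of $\mathsf C$ at $m$. Then $\pi$ maximizes $\mathsf H-\kappa\mathbb EX$. For $f_t=(1-t)f+t\phi(\cdot-x)$ we have $\mathsf H(f_t)\ge(1-t)\mathsf H(f)-t(\phi*\log f_t)(x)$. Fatou's lemma yields
$$-(\phi*\log f)(x)-\kappa x\le\mathsf H(f)-\kappa m,$$
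which is (2.2). Integration against $\pi$ gives equality on the support.

A bounded support would force $F_\mu(x)\to-\infty$. The analytic function $F_\mu$ is not identically zero, since $e^{-\kappa y}$ is not integrable. Finally, equality at two atoms determines $\kappa$, so the supergradient is unique. ∎

## 3 Quadratic Loss

**Theorem 3.1.** *Let $\varepsilon\in(0,1)$ and let $G$ solve (Q). There are no $h,r>0$ and $b_0\in\mathbb R$ such that*
$$G(A+h)=rG(A)\quad\text{for all Borel }A\subset(b_0,\infty).\tag{3.1}$$
*In particular, neither (1.1) nor any prior whose atoms eventually form a geometric lattice solves (Q).*

*Proof.* Assume (3.1). Since $G$ is finite and has unbounded support, $r=e^{-\kappa h}$ for some $\kappa>0$. Let $\tilde G(A)=r^{-1}G(A+h)$, and define $\tilde f,\tilde V$ accordingly. Then $R_{\tilde G}(x)=R_G(x+h)$.

The measures $e^{\kappa y}G(y+\cdot)$ satisfy the hypotheses of Lemma 2.1 as $y\to\infty$. Applied at the observation $0$, the lemma gives $|f'|+|f''|\le Cf$ for large $y$. The same holds for $\tilde f$.

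The signed measure $G-\tilde G$ has total mass $1-1/r\ne0$. Its support is locally finite and bounded above. Let $b$ be its largest atom, with mass $\alpha\neq0$, and put $u=f-\tilde f$. By dominated convergence, $u^{(i)}(y)\sim\alpha\phi^{(i)}(y-b)$ as $y\to\infty$, for $i=0,1,2$. Therefore
$$V-\tilde V=\frac{2u''+O(|u|+|u'|)}f=(2\alpha+o(1))\frac{y^2\phi(y-b)}{f(y)}.$$
So $V-\tilde V$ has the strict sign of $\alpha$ on some half-line $(y_0,\infty)$. By Proposition 2.2,
$$R_G(x)-R_G(x+h)=\phi(x)\int e^{xy-y^2/2}(V-\tilde V)(y)\,dy.$$
As $x\to\infty$, the integral over $y\le y_0$ is $O(e^{xy_0})$. The rest has modulus at least $ce^{x(y_0+1)}$. Hence $R_G(x)\ne R_G(x+h)$ for all large $x$.

If $x$ is a large atom, then so is $x+h$, and $R_G$ is maximal at both. This is a contradiction. ∎

The next result is the corrected form of the conjecture in the sparse regime.

**Theorem 3.2.** *There are $\varepsilon_0,c>0$ such that for $\varepsilon<\varepsilon_0$ the solution of (Q) is unique and symmetric, and has the following property. Let $0=x_0<x_1<\cdots$ be its nonnegative atoms, with masses $w_j$. There are $h=h(\varepsilon)$ and $r=r(\varepsilon)$ such that*
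$$|x_j-x_{j-1}-h|+\Big|\log\frac{w_j}{rw_{j-1}}\Big|\le\varepsilon^{cj},\qquad j\ge1.$$
*In particular, $x_j-jh$ and $\log(w_jr^{-j})$ converge. As $\varepsilon\to0$, we have $h\sim\sqrt{2\log(1/\varepsilon)}$ and $r\sim\varepsilon/2$.*

We will construct a prior with a prescribed large maximal risk $\lambda^2$. Its leading approximation is the two-point calculation familiar from [Bic83, Joh94]. The proof needs a quantitative version of Lemma 2.1.

### 3.1 Localization of the risk

Call a sequence $(h_k,a_k)_{k\in\mathbb Z}$ *admissible* if, for all $k$,
$$|h_k-\lambda|\le1,\qquad|a_k|\le2\lambda,\qquad h_{k+1}+a_{k+1}-a_k\ge\lambda-2.$$
These sequences form a convex set. Each defines a possibly improper prior $\sum w_k\delta_{x_k}$, up to translation and scale, by
$$x_k-x_{k-1}=h_k,\qquad w_k/w_{k-1}=e^{-h_k^2/2-h_ka_k}.\tag{3.2}$$
Write $d$ and $R$ for its Bayes rule and risk. Define the thresholds $t_k=x_k+a_k$, which satisfy $t_{k+1}-t_k\ge\lambda-2$. The posterior probabilities obey
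$$P_k(y)/P_{k-1}(y)=e^{h_k(y-t_k)}.\tag{3.3}$$

If only the atoms $x_{j-1}$ and $x_j$ were present, the risk at $x_j+x$ would be $\rho(x;h_j,a_j)$, where
$$\rho(x;h,a)=\mathbb E\big(x+h\,s(h(x+Z-a))\big)^2,\qquad s(u)=\frac1{1+e^u}.$$
Put $E_j(x)=R(x_j+x)-\rho(x;h_j,a_j)$.

**Lemma 3.3.** *There is $c>0$ such that the following holds for large $\lambda$, with $q=e^{-c\lambda^2}$. For every admissible sequence, $|x-a_j|\le2\lambda/3$ and $i=0,1,2$,*
$$|\partial_x^iE_j|\le q,\qquad|\partial_x^i\partial_{h_k}E_j|+|\partial_x^i\partial_{a_k}E_j|\le q^{1+|k-j|}.$$

*Proof.* Translate so that $x_j=0$, and first use $(h_k,t_k)$ as coordinates. Let $J$ be the random index of the atom under the posterior. Let $A_k$ be the event $\{J\ge k\}$ if $y<t_k$, and $\{J<k\}$ otherwise.

Define $n$ by $t_n\le y<t_{n+1}$. By (3.3), the probabilities of the successive indices in $A_k$, counted away from $n$, are at most $2^{-l}e^{-(\lambda-1)|y-t_k|}$, $l\ge0$. Also $|k-n|\le1+|y-t_k|/(\lambda-2)$. It follows that
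$$\mathbb E\big[(1+|J-n|)\mathbf 1_{A_k}\mid y\big]\le Ce^{-\lambda|y-t_k|/2},\qquad|d(y)-y|\le C\lambda.\tag{3.4}$$

With $\chi_k=\mathbf 1_{\{J\ge k\}}-\mathbf 1_{\{j\ge k\}}$, we have $x_J=\sum_kh_k\chi_k$ and $P_J\propto\exp\sum_kh_k(y-t_k)\chi_k$. Hence
$$\partial_{t_k}d=-h_k\operatorname{Cov}(x_J,\chi_k\mid y),\qquad\partial_{h_k}d=\mathbb E[\chi_k\mid y]+(y-t_k)\operatorname{Cov}(x_J,\chi_k\mid y).$$
By (3.4), the covariance is at most $C\lambda e^{-\lambda|y-t_k|/2}$ in modulus. So these derivatives are $O(\lambda^2)$ for all $y$. The same is true for the two-point rule $d^\circ(y)=-h_js(h_j(y-t_j))$.

Let $l=\max(1,|k-j|)$, and consider $|y-t_j|\le3l\lambda/4$.

- If $k\ne j$, then $|\chi_k|=\mathbf 1_{A_k}$ and $|y-t_k|\ge l\lambda/5$. Both derivatives of $d$ are $O(\lambda^2e^{-l\lambda^2/15})$.
- If $k=j$, then $d^\circ$ and its derivatives are given by the same formulas, with the posterior conditioned on the complement of $A_{j-1}\cup A_{j+1}$. By (3.4), $d-d^\circ$ and its two derivatives are $O(\lambda^2e^{-\lambda^2/10})$.

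Now differentiate
$$E_j(x)=\int\big[(d(y)-x)^2-(d^\circ(y)-x)^2\big]\phi(y-x)\,dy.$$
Outside the interval just considered, $|y-x|\ge l\lambda/12$. There each resulting integrand is at most $C\lambda^3(1+|y-x|)^4\phi(y-x)$. This proves the bounds in the coordinates $(h_k,t_k)$.

Varying $h_k$ with the $a$'s fixed moves only thresholds whose index is at distance at least $|k-j|$ from $j$. Summing a geometric series and decreasing $c$ completes the proof. ∎

### 3.2 Proof of Theorem 3.2

All $o(1)$ terms refer to $\lambda\to\infty$.

*Step 1. The two-point equations.* For $i=1,2$, let $U_i$ be a random variable with $\mathbb P(U_i>u)=s(u)^i$. These variables have exponential tails. With $S_i(b)=\mathbb E\,\Phi(b+U_i/h)$,
$$\rho(x;h,a)=x^2+2hxS_1(a-x)+h^2S_2(a-x).\tag{3.5}$$
Since $\phi(b+U/h)=\phi(b)e^{-bU/h-U^2/(2h^2)}$, we have, uniformly for $|h-\lambda|\le1$ and $|b|\le\sqrt\lambda$,
$$\begin{gathered}S_i=\Phi(b)+o(1),\qquad S_i'=(1+o(1))\phi(b),\qquad S_i''=-\big(b+o(1+|b|)\big)\phi(b),\\ |\partial_hS_i|+|\partial_hS_i'|\le C\lambda^{-2}(1+|b|)\phi(b).\end{gathered}\tag{3.6}$$

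Let $a_*>0$ solve $\phi(a_*)=2/\lambda$. Use the coordinates
$$z=(u,v)=\big(h-\lambda,\ a_*(a-a_*)\big)\in\mathcal D=[-1/5,1/5]^2,$$
with the maximum norm. On $\mathcal D$ we have $\phi(a)\sim2e^{-v}/\lambda$, and
$$1-S_2(a)\le1-\Phi(a-\lambda^{-1/2})+Ce^{-c\sqrt\lambda}=o(1/\lambda).$$
Thus (3.5) and (3.6) give
$$\Psi(z):=\frac{\big(\rho(0)-\lambda^2,\ \rho'(0)\big)}{2\lambda}\longrightarrow(u,\,1-e^{-v})\quad\text{in }C^1(\mathcal D).$$
For large $\lambda$, the map $z\mapsto z-\Psi(z)$ is therefore bounded by $1/10$ and is $1/4$-Lipschitz.

*Step 2. The infinite system.* A sequence $(z_j)_{j\ge1}$ in $\mathcal D$ defines $(h_j,a_j)$ for $j\ge1$. Extend it by $(h_{1-j},a_{1-j})=(h_j,-h_j-a_j)$, and set $x_0=0$. The extended sequence is admissible. By (3.2) it defines a symmetric probability measure $G$.

The equations $R(x_j)=\lambda^2$ and $R'(x_j)=0$, for $j\ge1$, read
$$z_j=z_j-\Psi(z_j)-\frac{(E_j(0),E_j'(0))}{2\lambda}.\tag{3.7}$$
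By Step 1 and Lemma 3.3, the right side is a contraction of $\mathcal D^{\mathbb N}$ in the supremum norm. Take its fixed point. By (3.7) and the limit of $\Psi$, it satisfies $\sup_j|z_j|=o(1)$.

*Step 3. The bound $R\le\lambda^2$.* Fix $j\ge1$, write $(h,a)=(h_j,a_j)$, and consider $R(x_j+x)$ for $|x|\le0.6\lambda$. By (3.5) and (3.6), for $-2\le x\le a+3$,
$$\frac{\rho'(x)}{2\lambda}=\Phi(a-x)+o(1)-(1+o(1))e^{ax-x^2/2}.$$
This exceeds $1/2$ on $[-2,-1/a]$ and is less than $-1$ on $[1/a,a+3]$. On $[-1/a,1/a]$, the same formulas give $\rho''\le-c\lambda a$. These signs persist when $E_j$ is added. Since $R'(x_j)=0$, we obtain $R(x_j+x)\le\lambda^2$ on $[-2,a+3]$.

For $-0.6\lambda\le x\le-2$, we have $|x+hs|\le\lambda-1$ for all $s\in[0,1]$, so $\rho\le(\lambda-1)^2$. For $a+3\le x\le0.6\lambda$, we have $S_i(a-x)<0.01$, so $\rho\le0.4\lambda^2$.

As $j$ varies, these intervals cover $[\lambda/2,\infty)$. By (3.4), $|d(y)|\le1$ for $|y|\le0.9\lambda$, so $R\le(\lambda/2+1)^2+o(1)$ on $[0,\lambda/2]$. By symmetry, $R\le\lambda^2$ everywhere.

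*Step 4. Optimality.* Put $\varepsilon(\lambda)=1-G(\{0\})$. Every competitor $G'$ in (Q), with this $\varepsilon$, satisfies
$$B(G')\le\int R\,dG'\le(1-\varepsilon)R(0)+\varepsilon\lambda^2=B(G).$$
Equality forces $d_{G'}=d_G$, hence $f_{G'}=f_G$ and $G'=G$.

The right side of (3.7) is jointly continuous in $\lambda$ and $(z_j)$ for the product topology, in which $\mathcal D^{\mathbb N}$ is compact. So its unique fixed point depends continuously on $\lambda$, and so does $\varepsilon(\lambda)$. By (3.2),
$$\varepsilon\sim2w_1/w_0,\qquad\log(1/\varepsilon)\sim\lambda^2/2.\tag{3.8}$$
Thus every sufficiently small $\varepsilon$ is obtained.

*Step 5. Convergence.* Put $D_k=|z_{k+1}-z_k|$ for $k\ge1$, and $D_k=1$ for $k\le0$. Subtract (3.7) at $j$ from (3.7) at $j+1$. Apply Lemma 3.3 along the segment joining $(h_k,a_k)_k$ to $(h_{k+1},a_{k+1})_k$. The coordinates with $k\le0$ differ by $O(\lambda)$, so
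$$D_j\le Cq\sum_{k\in\mathbb Z}q^{|k-j|}D_k,\qquad j\ge1.$$
Suppose that $D_k\le q^{\min(k_+,n)/2}$ for all $k$, which is true for $n=0$. Then, for $j\ge1$ and small $q$,
$$D_j\le Cq\,q^{\min(j,n)/2}\le q^{\min(j,n+1)/2}.$$
By induction, $D_j\le q^{j/2}$. Together with (3.2) and (3.8), this proves the theorem. ∎

## 4 Kullback–Leibler Loss

We now solve Problem (L) with no restriction on the parameter. Put
$$\vartheta_h=\sum_{k\in\mathbb Z}\phi(\cdot-kh),\qquad\Theta_h=\phi*\log\vartheta_h.$$

**Theorem 4.1.** *Let $m>0$ and $\kappa=\mathsf C'(m)$. Let $0=x_0<x_1<\cdots$ be the atoms of the solution of (L), with masses $w_j$.*

*(a) The gaps $x_j-x_{j-1}$ are strictly decreasing and converge to $2\kappa$.*

*(b) The sequence $w_je^{\kappa x_j}$ is strictly decreasing and converges to*
$$(2\pi e)^{-1/2}\exp\big(\kappa m-\mathsf C(m)-\kappa^2/2-\Theta_{2\kappa}(\kappa)\big).$$
*In particular, $w_{j+1}/w_j\to e^{-2\kappa^2}$.*

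**Remark 4.2.** No three consecutive atoms are equally spaced. So a geometric lattice never achieves the capacity, even after finitely many atoms are changed.

**Remark 4.3.** Theorems 3.2 and 4.1 imply a lattice version of the Bernstein–von Mises theorem. Let $h$ and $e^{-\kappa h}$ be the limiting gap and mass ratio. Apply Lemma 2.1 to the prior recentered at $x_j$ and divided by $w_j$. For every continuous $g$ of at most exponential growth,
$$\mathbb E\big[g(X-x_j)\mid Y=x_j+y\big]\longrightarrow\sum_{k\in\mathbb Z}g(kh)\frac{\phi(y-\kappa-kh)}{\vartheta_h(y-\kappa)}.$$

The proof of Theorem 4.1 compares the measure $\mu$ of Proposition 2.3 with its translates, and with an exact solution on the whole line.

### 4.1 The lattice solution

Define $F_\gamma$ by the formula in (2.2) for other measures $\gamma$ as well, with the same $\kappa$. For $h,\omega>0$, let $\sigma_{h,\omega}=\omega\sum_{k\in\mathbb Z}e^{-\kappa kh}\delta_{kh}$.

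**Lemma 4.4.** *Let $h\ge2\kappa$. Then $F_{\sigma_{h,\omega}}$ is nonnegative and vanishes at $0$ if and only if*
$$h=2\kappa,\qquad\omega=\omega_*:=e^{-\kappa^2/2-\Theta_{2\kappa}(\kappa)}.$$
*In that case its zero set is $2\kappa\mathbb Z$.*

*Proof.* The identity $e^{-\kappa x}\phi(y-x)=e^{-\kappa y+\kappa^2/2}\phi(y-\kappa-x)$ gives
$$F_{\sigma_{h,\omega}}(x)=\log\omega+\kappa^2/2+\Theta_h(x-\kappa).$$
The function $\vartheta_h$ is even and $h$-periodic. By the Jacobi triple product, it decreases strictly on $[0,h/2]$. Hence, for $0<x<h/2$,
$$\Theta_h'(x)=\int_0^{h/2}\big(\vartheta_h(x-y)-\vartheta_h(x+y)\big)(\log\vartheta_h)'(y)\,dy<0.$$
So $\Theta_h$ is minimal exactly on $h/2+h\mathbb Z$. For $h\ge2\kappa$, the point $-\kappa$ belongs to this set only if $h=2\kappa$. ∎

Write $\sigma=\sigma_{2\kappa,\omega_*}$. The *translate* of $\gamma$ by $t$ is $\tau_t\gamma(A)=e^{-\kappa t}\gamma(A-t)$. It satisfies $F_{\tau_t\gamma}=F_\gamma(\cdot-t)$, and it preserves the normalized mass $e^{\kappa x}\gamma(\{x\})$ of each atom.

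The *nodes* of $\mu$ are the zeros of $F_\mu$ in $[0,\infty)$. The nodes of $\sigma$ are the points of $2\kappa\mathbb Z$. The nodes of a translate are the translated nodes. Until the end of the proof, $0=x_0<x_1<\cdots$ denote the nodes of $\mu$; we will show that they are all atoms. Put
$$h_0=\infty,\qquad h_j=x_j-x_{j-1}\ \ (j\ge1),\qquad\omega_j=e^{\kappa x_j}\mu(\{x_j\}).$$

### 4.2 Reduction to finitely many sign changes

Let $\tilde\mu$ be either $\tau_t\mu$ with $t<0$, or a translate of $\sigma$. Put
$$\nu=\mu-\tilde\mu,\qquad\nu_t=\nu(\{t\}),\qquad\Delta=F_\mu-F_{\tilde\mu}.$$
The restriction of $\nu$ to $(-\infty,0)$ is a nonzero negative measure. Let $T$ be the set of nodes of $\mu$ or $\tilde\mu$ in $[0,\infty)$. Since $F_{\tilde\mu}\ge0$ on a neighborhood of $[0,\infty)$, each $t\in T$ is of one of three kinds:

- a node of $\mu$ only, where $\nu_t\ge0$ and $\Delta(t)<0$;
- a node of $\tilde\mu$ only, where $\nu_t\le0$ and $\Delta(t)>0$;
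- a *common node*, where $\Delta(t)=0$ and $\Delta'(t)\ge0$, with $\Delta'(t)=0$ if $t>0$.

With $f=f_\mu$ and $\tilde f=f_{\tilde\mu}$, we can write
$$\Delta=\phi*\big(\varpi\cdot(\phi*\nu)\big),\qquad\varpi=\frac{\log(f/\tilde f)}{f-\tilde f}>0,\tag{4.1}$$
where $\varpi=1/f$ if $f=\tilde f$.

By Lemma A.1, the linear operator in (4.1) does not increase the number of sign changes. This is of no direct use when $\nu$ has infinitely many. The next lemma truncates $\nu$ while preserving the relations between the signs. Let $\mathsf D_t$ be the distribution $\langle\mathsf D_t,g\rangle=g'(t)$.

**Lemma 4.5.** *Let $K$ be a finite set of common nodes. Let $\mathcal C$ be a closed convex cone in $\operatorname{span}\{\delta_t,\mathsf D_t:t\in K\}$ that contains $\nu|_K$, with $\langle\gamma,\Delta\rangle\ge0$ for all $\gamma\in\mathcal C$. Put*
$$T'=\{t\in T\setminus K:\nu_t\ne0\},\qquad b_t=-\Delta(t)/\nu_t\ge0\quad(t\in T').$$
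*For every large $L$ there is a distribution*
$$\Gamma=\nu|_{(-\infty,0)}+\gamma+\sum_{t\in T',\,t\le L}\Gamma_t\delta_t,\qquad\gamma\in\mathcal C,\tag{4.2}$$
*such that $\Delta_L=\phi*(\varpi\cdot(\phi*\Gamma))$ has the following properties.*

*(i) $\Delta_L(t)=-b_t\Gamma_t$ for $t\in T'$ with $t\le L$.*

*(ii) $\langle\gamma',\Delta_L\rangle\ge0$ for all $\gamma'\in\mathcal C$.*

*(iii) As $L\to\infty$, $\int\varpi\,(\phi*(\Gamma-\nu))^2\to0$, and $\Delta_L\to\Delta$ pointwise.*

*Proof.* Put $M=\max(f,\tilde f)$ and $\ell=|\log(f/\tilde f)|$. Then
$$1/M\le\varpi\le(1+\ell)/M,\qquad M\ge c\phi,\qquad\ell(y)\le C(1+y^2).\tag{4.3}$$
So $\phi*\delta_t$ and $\phi*\mathsf D_t$ belong to $L^2(\varpi)$. Also $\varpi\cdot(\phi*\Gamma)$ has at most exponential growth.

From $|\log f|=2\log^+f-\log f$ and (2.2), and from the same facts for $\tilde f$, we get $(\phi*\ell)(x)\le C(1+x)$ for $x\ge0$. Let $\eta$ be the restriction of $|\nu|$ to $[0,\infty)$. It has a finite first moment, and $\phi*\eta\le2M$. Therefore
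$$\int\varpi\,(\phi*\eta)^2+\sum_{t\in T'}b_t\nu_t^2\le3\int(1+\phi*\ell)\,d\eta<\infty.\tag{4.4}$$

Set $\Gamma_t=0$ for $t>L$. Over distributions of the form (4.2), minimize
$$Q(\Gamma)=\int\varpi\,(\phi*(\Gamma-\nu))^2+\sum_{t\in T'}b_t(\Gamma_t-\nu_t)^2+2\langle\gamma,\Delta\rangle.$$
This is a strictly convex quadratic function of finitely many variables, so a minimizer exists. Varying $\Gamma_t$ gives
$$\Delta_L(t)-\Delta(t)+b_t(\Gamma_t-\nu_t)=0,$$
which is (i). Adding a small positive multiple of $\gamma'$ gives (ii).

The three terms of $Q$ are nonnegative. The truncation $\nu|_{(-\infty,L]}$ has the form (4.2), and its third term vanishes. By (4.4) and dominated convergence, its value of $Q$ tends to zero. This proves the first part of (iii), and the second follows from the Cauchy–Schwarz inequality. ∎

### 4.3 The comparison principle

**Proposition 4.6.** *Fix $j\ge0$. Let $\tilde\mu=\tau_{-h_{j+1}}\mu$, or let $\tilde\mu=\tau_{x_j}\sigma$. In the second case, assume that the gaps of $\mu$ are not eventually constant. Let $\tilde h_-$ and $\tilde h_+$ be the gaps of $\tilde\mu$ to the left and right of its node $x_j$. If $h_j>\tilde h_-$, then*
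$$h_{j+1}>\tilde h_+\qquad\text{and}\qquad\mu(\{x_j\})>\tilde\mu(\{x_j\}).$$

*Proof.* A *word* is a finite sequence of signs, and $S(W)$ denotes the number of sign changes in the word $W$.

*Step 1. Choice of the cone.* Suppose that $h_{j+1}\le\tilde h_+$. We choose a point $t^+>x_j$ of $T$ and a sign $s$ as follows.

(α) Suppose some point of $T$ to the right of $x_j$ is not common. Let $t^+$ be the first such point, and let $s=-\operatorname{sgn}\Delta(t^+)$.

(β) Otherwise the nodes of $\mu$ from $x_j$ on form an arithmetic progression, and $\tilde\mu$ is a translate of $\mu$. Since $\Delta$ has infinitely many zeros, (4.1) and Lemma A.1 show that $\nu$ has infinitely many atoms. Choose $t^+>x_{j+1}$ with $\nu_{t^+}\ne0$, and let $s=\operatorname{sgn}\nu_{t^+}$.

The set $K=T\cap[x_j,t^+)$ consists of common nodes. Put $s_t=s$ at its last point, and $s_t=+$ at its other points. If $K=\{x_j\}$, then $t^+=x_{j+1}$ is a node of $\mu$ only, so $s=+$. Thus $s_{x_j}=+$ in every case, and Lemma 4.5 applies to
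$$\mathcal C=\Big\{\sum_{t\in K}(\alpha_t\delta_t+\beta_t\mathsf D_t):\ \alpha_t\in\mathbb R,\ s_t\beta_t\ge0\Big\}.$$
Set $\Gamma_t=0$ at the points of $T\setminus(K\cup T')$.

*Step 2. Signs next to $K$.* We claim that, for large $L$,
$$s\Gamma_{t^+}\ge0,\qquad s\Delta_L(t^+)\le0.\tag{4.5}$$
In case (α), this follows from (i) and (iii).

In case (β), (i) gives $\Delta_L(t^+)=0$, so it suffices to show that $\Gamma_{t^+}\to\nu_{t^+}$. Let $h$ be the step of the progression. Let $P$ be a polynomial whose zeros are the finitely many points of $T\setminus(t^++h\mathbb Z)$. Let $\chi$ be a Schwartz function with compactly supported Fourier transform and $\chi(t^+)\ne0$. Put
$$\psi(x)=\chi(x)P(x)\frac{\sin^2(\pi(x-t^+)/h)}{(x-t^+)^2}.$$
This is again a Schwartz function with compactly supported Fourier transform, so $\psi=\phi*g$ for a Schwartz function $g$. It vanishes on $T\setminus\{t^+\}$, doubly on $K$, and not at $t^+$. Hence
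$$\psi(t^+)(\Gamma_{t^+}-\nu_{t^+})=\int g\cdot\phi*(\Gamma-\nu).$$
In this case $M$ is bounded, so the right side tends to zero by (4.3) and (iii). This proves (4.5).

If $j\ge1$, let $t^-$ be the point of $T$ preceding $x_j$. Since $h_j>\tilde h_-$, it is a node of $\tilde\mu$ only. So $\Gamma_{t^-}\le0$ and $\Delta_L(t^-)>0$ for large $L$. Fix such an $L$.

*Step 3. Counting zeros.* Form a word $W$ by listing the following letters in the order of their positions:

- the letter $-$ for the half-line $(-\infty,0)$;
- the letter $-$ at $t^-$ if $j\ge1$, and the letter $s$ at $t^+$;
- the pair $(-s_t,s_t)$ at each $t\in K$;
- the sign of $\Gamma_t$ at every other point where $\Gamma_t\ne0$.

Replace each $\mathsf D_t$ by $(\delta_{t+\zeta}-\delta_t)/\zeta$, with small $\zeta>0$. The resulting measure has at most $S(W)$ sign changes. By Lemma A.1, and letting $\zeta\downarrow0$, the function $\phi*\Gamma$ has at most $S(W)$ sign changes. It is not identically zero. A second use of Lemma A.1 shows that
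$$\Delta_L\text{ has at most }S(W)\text{ zeros, counted with multiplicity.}\tag{4.6}$$

Let $W'$ be obtained from $W$ by negating all letters on $K$. In $W$, the first and last of these letters agree with their outer neighbors. Hence $S(W')=S(W)+2$.

By (ii), $\Delta_L(t)=0$ and $s_t\Delta_L'(t)\ge0$ on $K$. Together with (i) and Step 2, this says that $-\Delta_L$ follows $W'$ in the sense of Lemma A.2, once the initial letter is deleted. That deletion removes at most one sign change. So $\Delta_L$ has at least $S(W)+1$ zeros, contrary to (4.6). We conclude that $h_{j+1}>\tilde h_+$.

*Step 4. The masses.* Suppose now that $\nu_{x_j}\le0$. Apply Lemma 4.5 with $K=\{x_j\}$ and $\mathcal C=\{\alpha\delta_{x_j}:\alpha\le0\}$. By Step 3, the point $t^+$ following $x_j$ in $T$ is a node of $\tilde\mu$ only. So (4.5) holds with $s=-$, and the signs at $t^-$ are as before.

Form $W$ as above, but with the single letter $-$ at $x_j$. Then (4.6) holds, and both neighbors of this letter are $-$. By (ii), $\Delta_L(x_j)\le0$. So $-\Delta_L$ follows the word obtained by changing this letter to $+$ and deleting the initial letter. That word has at least $S(W)+1$ sign changes, which again contradicts (4.6). ∎

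*Proof of Theorem 4.1.* Take $\tilde\mu=\tau_{-h_{j+1}}\mu$. Proposition 4.6 says that $h_j>h_{j+1}$ implies both $h_{j+1}>h_{j+2}$ and $\omega_j>\omega_{j+1}$. Since $h_0=\infty$, both sequences decrease strictly.

We may therefore take $\tilde\mu=\tau_{x_j}\sigma$. Now $h_j>2\kappa$ implies $h_{j+1}>2\kappa$ and $\omega_j>\omega_*$. So every node is an atom, and
$$h_j\downarrow h\ge2\kappa,\qquad\omega_j\downarrow\omega\ge\omega_*.$$

The measures $\gamma_j=\tau_{-x_j}\mu$ converge vaguely to $\sigma_{h,\omega}$ and satisfy the hypotheses of Lemma 2.1. Moreover, $\omega_*\phi(y)\le f_{\gamma_j}(y)\le Ce^{-\kappa y}$. By Lemma 2.1 and dominated convergence,
$$F_\mu(x_j+x)\longrightarrow F_{\sigma_{h,\omega}}(x)\qquad(x\in\mathbb R).$$
The limit is nonnegative and vanishes at $0$. Lemma 4.4 gives $h=2\kappa$ and $\omega=\omega_*$. Undoing the normalization of $\mu$ gives (b). ∎

## 5 Example

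Consider the bilinear SPDE of [CCG18]. Its Fourier modes satisfy
$$du_k+\theta\mu_ku_k\,dt=\sigma q_ku_k\,dw_k,$$
in the notation of that paper. Suppose that $N$ modes are observed on $[0,T]$, and let $I_N=T\sigma^{-2}\sum_{k\le N}\mu_k^2q_k^{-2}$. As shown there, the likelihood is proportional to $e^{-I_N(\theta-\hat\theta_N)^2/2}$, and $\sqrt{I_N}(\hat\theta_N-\theta)$ is exactly standard normal. This is our model with $X=\sqrt{I_N}\,\theta$.

Among priors on $\theta\ge0$ with mean at most $\bar\theta$, take the one that maximizes the information gained from the data. By Theorem 4.1, its gaps decrease strictly to
$$2I_N^{-1/2}\,\mathsf C'\big(\bar\theta\sqrt{I_N}\big).$$
By [LMW09], $\mathsf C(m)-\log m$ converges as $m\to\infty$, and concavity then gives $m\mathsf C'(m)\to1$. The limiting gap is therefore asymptotic to $2/(\bar\theta I_N)$. It is of the order of the variance of $\hat\theta_N$, and so is much smaller than its standard deviation.

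## A Auxiliary Results

A signed measure *has at most $S$ sign changes* if $\mathbb R$ can be split into $S+1$ consecutive intervals on each of which it has one sign. A function is identified with the measure that has it as density. The first lemma is the classical variation diminishing property [Kar68].

**Lemma A.1.** *Let $\gamma\ne0$ have at most $S$ sign changes, and let $\phi*|\gamma|$ be finite everywhere. Then $\phi*\gamma$ has at most $S$ real zeros, counted with multiplicity.*

*Proof.* The zeros are those of $\Lambda(y)=\int e^{xy-x^2/2}\gamma(dx)$. There are none if $\gamma$ has one sign. Otherwise, let $t$ separate two adjacent intervals of opposite signs. Then $e^{ty}(e^{-ty}\Lambda)'$ is the transform of $(x-t)\gamma(dx)$. This measure is nonzero and has at most $S-1$ sign changes. Rolle's theorem and induction finish the proof. ∎

Attach a sign, or a pair of opposite signs, to each of finitely many points, and read them from left to right as a word $W$. A function $g$ *follows* $W$ if:

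- $sg(t)\ge0$ at each point $t$ carrying a single sign $s$;
- $g(t)=0$ and $sg'(t)\le0$ at each point $t$ carrying a pair $(s,-s)$.

**Lemma A.2.** *A real analytic function that follows $W$ has at least $S(W)$ zeros, counted with multiplicity.*

*Proof.* Use induction on the length of $W$. If $g$ vanishes at no marked point, the intermediate value theorem applies.

If $g(t)=0$ at a marked point, consider $g(x)/(x-t)$. It follows the word obtained by negating all letters to the left of $t$ and deleting the first, or only, letter at $t$. This operation removes at most one sign change, while the division removes exactly one zero. ∎
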